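# Moment stability of a viscous fluid interface under narrow band g-jitter of arbitrary bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the intensity of Gaussian narrow band g-jitter at which the interface between two viscous fluids loses mean square stability. The starting point is the linearized Navier–Stokes system, of which the stochastic Mathieu equation is a special case. For a mode of frequency $\omega$ and damping $\gamma$, driven by a spectral line at $\Omega$, the threshold is given by an explicit continued fraction. Near the subharmonic resonance its relative error is proved to be of order $(\gamma+|\Omega-2\omega|)/\omega$, uniformly in the correlation time $\tau$. The usual criterion, based on the power spectrum at $2\omega$, is recovered for broad lines, but it can overestimate the threshold by an arbitrarily large factor for sharp ones. We also obtain the limit $\tau\to\infty$ for moments of any order $p$ and for any viscosity. The critical intensity then vanishes as $1/(p\tau)$, with a coefficient fixed by the Floquet exponents of the periodic problem.

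## I. Introduction

The stability of the interface between two viscous fluids is studied here when the residual acceleration onboard a spacecraft (g-jitter) is a narrow band noise. We obtain the threshold for growth of the second moments, with an error bound that holds from the white noise limit to the monochromatic limit. In the latter limit we also find the growth rates of all the moments.

This model of g-jitter is due to Casademunt, Zhang, Viñals and Sekerka [1,2]. They reduced each mode of a weakly damped free surface to the equation $\ddot x+\gamma\dot x+(\omega_0^2+\xi)x=\zeta$. From perturbation theory and simulations they proposed the stability boundary

$$\gamma=\pi P_\xi(2\omega_0)/\omega_0^2, \tag{1}$$

where $P_\xi$ is the power spectrum of $\xi$. They noted that the reduction fails for two viscous fluids because of the boundary layer at the interface. They also expected that additive noise would not move the boundary, and that the boundaries of all moments would approach that of periodic forcing as the spectrum narrows.

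Later analytical work has expanded in the noise amplitude at fixed correlation time. Blass and Romero did so to arbitrary order for ordinary differential equations [3]. With Torczynski, they applied the second order result to a viscous free surface [4]. For stronger noise, thresholds have been computed numerically from truncated moment hierarchies [5,6]. We know of no earlier threshold with an error bound uniform in the bandwidth, even for the Mathieu equation.

Two of the ideas used below come from other fields. Expansions in eigenfunctions of the noise, which lead to continued fractions, are well known for two-level atoms in chaotic laser fields within the rotating wave approximation [7]. It is also known that rare excursions of the pump can control the moments of a random amplifier [8]. Our task is to bound everything that the rotating wave approximation discards, including the viscous modes, for excursions of any size.

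The noise is taken to be Gaussian and centered, with

$$\langle\xi(t)\xi(0)\rangle=G^2e^{-|t|/\tau}\cos\Omega t,\qquad \Omega>0. \tag{2}$$

Our main result is Eq. (14). It contains Eq. (1), and it reveals a second branch of the stability boundary, proportional to the bandwidth. Of the two expectations of Ref. [1], the first is confirmed and the second is shown to fail for Gaussian noise.

## II. Equations governing the interface

Fluid 1, of density $\rho_1$ and viscosity $\mu_1$, fills $-d<z<0$, and fluid 2 fills $0<z<d$. The container is rectangular, with no-slip top and bottom, free-slip side walls and a right contact angle. The acceleration is $(g_x,g_y,g_z-g_0)$ and the interfacial tension is $\Gamma$.

In the linearized equations each horizontal Neumann mode $\psi$, of wavenumber $q$, evolves separately. Write the displacement as $h(t)\psi$ and the velocity as $(q^{-2}W'\nabla\psi,\,W\psi)$. The kinetic energy and the dissipation are proportional to the forms

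$$(W,W)=\int\rho\,(W^2+q^{-2}W'^2)\,dz,\qquad (W,SW)=\int\mu\,[4W'^2+q^{-2}(W''+q^2W)^2]\,dz,$$

on $H_0^1(-d,d)$ and $H_0^2(-d,d)$, respectively. They define a positive self-adjoint operator $S$ with compact resolvent. Moreover $W(0)=\varkappa\,(e,W)$, where $e$ is the potential flow of unit norm and $\varkappa^2=q\tanh(qd)/(\rho_1+\rho_2)$. With $U=\varkappa W$, the weak form of the Navier–Stokes equations and the interface conditions is

$$\dot h=(e,U),\qquad \dot U=-SU-[(\omega_0^2+\xi)h-\zeta]\,e. \tag{3}$$

Here $\omega_0^2=\varkappa^2[(\rho_1-\rho_2)g_0+\Gamma q^2]$ is assumed positive, and $\xi=-\varkappa^2(\rho_1-\rho_2)g_z$. The additive force $\zeta$ is linear in $g_x$ and $g_y$.

We use only the stated properties of $S$ and $\|e\|=1$. The results therefore apply also to a free surface, and to the Mathieu equation, for which $U$ is a scalar and $S=\gamma$.

Let $M(t)$ be the propagator of Eq. (3) for $\zeta=0$. In the energy norm $(\omega_0^2h^2+\|U\|^2)^{1/2}$,

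$$\|M(t)\|\le\exp\Big(\frac1{2\omega_0}\int_0^t|\xi|\,dt'\Big). \tag{4}$$

For $\xi=0$ the generator is a bounded perturbation of $0\oplus(-S)$, so its semigroup is analytic and compact. The semigroup decays exponentially, because dissipation excludes eigenvalues with nonnegative real part. Stability of the $p$th moment is measured by

$$\Lambda_p=\limsup_{t\to\infty}t^{-1}\ln\langle\|M(t)\|^p\rangle .$$

Let $\chi(t)$ be the unforced displacement that follows the impulse $h(0)=0$, $U(0)=e$. Its Laplace transform is $Y/(s+\omega_0^2Y)$, with $Y(s)=(e,(s+S)^{-1}e)$. In Secs. III A–C we assume that the dispersion relation $s+\omega_0^2Y(s)=0$ has a root

$$\lambda=-\gamma/2+i\omega,\qquad 0<\gamma\le\omega/2 .$$

This is the case for small viscosities, since then $Y\to1/s$ and $\lambda\to i\omega_0$. It is shown in the Appendix that

$$\chi(t)=\sum_{j=+,-,1,2,\dots}r_je^{\lambda_jt},\qquad \lambda_+=\bar\lambda_-=\lambda,\quad r_+=\bar r_-=r. \tag{5}$$

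For $j\ge1$ the $\lambda_j$ are negative and have no finite accumulation point, $r_j\le0$, and

$$\sum_{j\ge1}|r_j|=2\,\mathrm{Re}\,r\le\frac{4\gamma}{\omega}|r|,\qquad \sum_{j\ge1}\frac{|r_j|}{|\lambda_j|}\le\frac{2|r|}{\omega}. \tag{6}$$

For the Mathieu equation $|r|=1/(2\omega)$, and in general $|r|\to1/(2\omega_0)$ at small viscosity.

In the presence of $\xi$, the impulse response solves $x=\chi-\chi*(\xi x)$. Put $b_+=\bar b_-=\sqrt r$ and $b_j=i|r_j|^{1/2}$ for $j\ge1$, so that $b_j^2=r_j$ and $\|b\|^2\le4|r|$. Then $x=b^\top y$, where

$$\dot y_j=\lambda_jy_j-\xi\,b_j\,b^\top y,\qquad y(0)=b. \tag{7}$$

Transposes are taken without complex conjugation.

Let $\Lambda_p^x$ be the abscissa of convergence of $\int_0^\infty e^{-st}\langle|x|^p\rangle dt$. The Appendix also shows that, for $p\ge1$ and for the propagator of either Eq. (3) or Eq. (7),

$$\Lambda_p^x\le\Lambda_p\le\max(\Lambda_p^x,-pc_0), \tag{8}$$

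with some $c_0>0$, and that $\Lambda_p$ is convex and bounded above locally in $p$. The two systems thus have the same stability boundaries.

## III. Interface driven by multiplicative and additive noise

### A. Equations for the second moments

Write $\xi=G(Z+\bar Z)/\sqrt2$, where $Z$ is the stationary complex Ornstein–Uhlenbeck process

$$dZ=(i\Omega-1/\tau)Z\,dt+\sqrt{2/\tau}\,dw,\qquad\langle|dw|^2\rangle=dt .$$

The orthonormal complex Hermite polynomials $H_{mn}(Z)$ are eigenfunctions of its generator. The eigenvalues are $-N/\tau+i\ell\Omega$, with $N=m+n$ and $\ell=m-n$, and

$$\xi H_{mn}=\tfrac{G}{\sqrt2}\big(\sqrt{m+1}\,H_{m+1,n}+\sqrt{n+1}\,H_{m,n+1}+\sqrt m\,H_{m-1,n}+\sqrt n\,H_{m,n-1}\big).$$

Thus $\xi$ acts as a real symmetric matrix that changes $\ell$ by one, and $\|\xi R\|\le2\sqrt2\,G\|(N+1)^{1/2}R\|$.

By Itô's formula, the array $R_{jk,mn}=\langle y_jy_kH_{mn}(Z)\rangle$, which is symmetric in $j,k$, obeys

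$$\dot R=-(E+V)R,\qquad V=\xi\,(bb^\top\otimes1+1\otimes bb^\top), \tag{9}$$

where $E$ is diagonal with entries $N/\tau-i\ell\Omega-\lambda_j-\lambda_k$. No truncation is made. Both $R$ and $VR$ are in $\ell^2$ by Bessel's inequality. Since $\|Ve^{-tE}\|=O(t^{-1/2})$, Gronwall's inequality identifies $R(t)$ with $e^{-t(E+V)}R(0)$.

The operator $E$ is normal and sectorial, with compact resolvent, and $V$ has relative bound zero. Hence $-(E+V)$ generates an analytic semigroup and has discrete spectrum [9]. The largest real part $\Lambda$ of its eigenvalues is the growth rate of the semigroup, and it is continuous in $G$. We need the following property.

*If either $\Lambda$ or $\Lambda_2$ is nonnegative, then they are equal, and their common value is an eigenvalue of $-(E+V)$.*

First, $\langle x^2\rangle$ is a matrix element of the semigroup, so $\Lambda_2^x\le\Lambda$. Conversely, a matrix element between finitely supported arrays is the average of two entries of the propagator of Eq. (7) times a polynomial in $Z(0)$, $Z(t)$ and their conjugates. By Hölder's inequality, Eq. (8) and convexity in $p$, it is $O(e^{at})$ for every $a>\max(\Lambda_2^x,-2c_0)$. The meromorphic resolvent therefore has no pole to the right of this maximum. Together with Eq. (8), this gives the equality.

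Finally, the Laplace transform of a nonnegative function is singular at its real abscissa of convergence (Landau's theorem [10]). Applied to $\langle x^2\rangle$, this shows that $\Lambda_2^x$ is a pole of the resolvent.

### B. Narrow band noise

Let $\delta=\Omega-2\omega$, $\gamma_N=\gamma+N/\tau$, and

$$L(\sigma)=\frac{\sigma}{\sigma^2+\delta^2}+\frac{\sigma}{\sigma^2+(\Omega+2\omega)^2},\qquad k_n=2|r|^2G^2(n+1)L(\gamma_{2n+1}).$$

We define $G_*$ by a ratio of quadratic forms on real sequences,

$$\frac{G^2}{G_*^2}=\sup_u\frac{\mathcal K(u)}{\mathcal N(u)},\qquad \mathcal K=\sum_{n\ge0}k_n(u_n+u_{n+1})^2,\qquad \mathcal N=\sum_{n\ge0}\gamma_{2n}u_n^2. \tag{10}$$

The form $\mathcal N-\mathcal K$ is tridiagonal, so $G_*$ is the smallest positive root of

$$\gamma=k_0+\cfrac{k_0^2}{\gamma_2-k_0-k_1-\cfrac{k_1^2}{\gamma_4-k_1-k_2-\cdots}}\,. \tag{11}$$

The error is measured by

$$\varepsilon=\frac{|r|^2G^2\tau}{\Delta},\qquad \Delta=\min\{\omega,\ \tau^{-1}+\mathrm{dist}(\omega,\Omega\mathbb Z)\}. \tag{12}$$

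**Mean square threshold.** *There are absolute constants $c,C>0$ such that, whenever $\varepsilon\le c$,*

$$\Lambda_2<0\ \text{ if }\ G^2<(1-C\varepsilon)G_*^2,\qquad \Lambda_2>0\ \text{ if }\ G^2>(1+C\varepsilon)G_*^2. \tag{13}$$

*Let $\varepsilon_*$ be the value of $\varepsilon$ at $G=G_*$. If $\varepsilon_*$ is smaller than an absolute constant, then $G_c=\inf\{G:\Lambda_2\ge0\}$ satisfies*

$$G_c^2=G_*^2\,[1+O(\varepsilon_*)],\qquad \varepsilon_*\le\frac1\Delta\min\Big\{6\gamma+3|\delta|,\ \frac\gamma2(1+\gamma\tau+\delta^2\tau^2)\Big\}. \tag{14}$$

For $\Omega\ge3\omega/2$ we have $\Delta\ge\omega/2$. The relative error is then $O((\gamma+|\delta|)/\omega)$ for every $\tau$. The second entry of the minimum covers arbitrary $\Omega$ at fixed $\tau$ and weak damping. Expansions in the noise amplitude require $|r|^2G^2\tau^2$ to be small, whereas here it may be arbitrarily large.

The first part of Eq. (14) follows from Eq. (13), and the bound on $\varepsilon_*$ is obtained in Sec. III C. To prove Eq. (13), we eliminate all components of $R$ except

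$$R_{+-,nn}=R_{-+,nn}=u_n/\sqrt2 .$$

Let $\mathsf P$ project on these components, on which $E=\gamma_{2n}$. Put $\mathsf Q=1-\mathsf P$ and $V_Q=\mathsf QV\mathsf Q$, and note that $\mathsf PV\mathsf P=0$. A component is called even or odd according to the parity of $\ell$.

*Nonresonant components.* Consider a component in $\mathsf Q$ with $j=\pm$. We claim that

$$|E|\ge\Delta/\sqrt2\qquad\text{if $\ell$ is even, or if $k\ne j$.} \tag{15}$$

Indeed, $|\mathrm{Im}\,E|=|\ell\Omega+\iota\omega|$, where $\iota=\pm2$ if $k=j$, and $\iota\in\{0,\pm1\}$ otherwise. If $\ell=0$, then $\iota\neq0$ and $|E|\ge\omega$. If $\ell\ne0$, then $\mathrm{Re}\,E\ge1/\tau$ and $|\mathrm{Im}\,E|\ge\mathrm{dist}(\omega,\Omega\mathbb Z)$. The last inequality is clear for $\iota=\pm1$. For $\iota=0$ it holds because the distance is at most $\Omega/2$, and for $\iota=\pm2$ because $\ell$ is even.

For $j\ge1$ we use $|E|\ge|\lambda_j|$ and Eq. (6) instead. Summing over the components in $\mathsf Q$ at fixed $k,m,n$ with $\ell$ even, we find

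$$\sum_j\frac{|b_j|^2}{|E_{jk,mn}|}\le\frac{2\sqrt2|r|}{\Delta}+\frac{2|r|}{\omega}\le\frac{5|r|}{\Delta}.$$

Now let $R$ be odd, so that $N\ge1$ on its support. The first term of $VR$ has entries $b_jF_{k,mn}$, with $\|F\|\le4G\|b\|\,\|N^{1/2}R\|$, and the second term is its mirror image. Therefore

$$\big\||E|^{-1/2}\mathsf QVR\big\|^2\le C_1\varepsilon\,\big\|(N/\tau)^{1/2}R\big\|^2\qquad(R\text{ odd}), \tag{16}$$

with $C_1=1280$. This is the estimate that is uniform in $\tau$. The coupling grows like $\sqrt N$, but so does the square root of the relaxation rate.

*Reduction to a symmetric problem.* The operator $V_Q$ is symmetric and exchanges even and odd components. Also $N/\tau\le|E|\le|E+s|$ for $s\ge0$. If $C_1\varepsilon\le1/4$, Eq. (16) thus gives

$$\big\||E+s|^{-1/2}V_Q|E+s|^{-1/2}\big\|\le\tfrac12 .$$

Hence $E+s+V_Q$ is invertible on the range of $\mathsf Q$. It follows that $s\ge0$ is an eigenvalue of $-(E+V)$ if and only if $1$ is an eigenvalue of

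$$\mathsf T(s)=(E+s)^{-1/2}\,\mathsf PV\mathsf Q\,(E+s+V_Q)^{-1}\,\mathsf QV\mathsf P\,(E+s)^{-1/2}.$$

The operator $V|E+s|^{-1/2}$ is bounded uniformly in $s$, and $|E+s|^{-1/2}$ is compact. So $\mathsf T(s)$ is compact, is continuous in $s$, and tends to zero as $s\to\infty$.

It is also real and symmetric. Symmetry is inherited from $E+V$. To see that it is real, consider the map that conjugates all entries, exchanges the indices $+$ and $-$, exchanges $m$ and $n$, and multiplies by $-1$ for each mode index $\ge1$. This map commutes with $E$, $V$ and $\mathsf P$, and it acts on $u$ as complex conjugation.

The top $\vartheta(s)$ of the spectrum of $\mathsf T(s)$ is therefore continuous, and

$$\vartheta(0)=\sup_u\frac{\mathcal T(u)}{\mathcal N(u)},\qquad \mathcal T(u)=f^\top(E+V_Q)^{-1}f,\qquad f=Vu,$$

where $u$ runs over real sequences of finite support.

*Evaluation of the form.* The array $f$ is supported on $\ell=\pm1$. Put $v_n=G\sqrt{(n+1)/2}\,(u_n+u_{n+1})$. At the sites $(n+1,n)$ and $(n,n+1)$ the nonzero entries of $f$ are

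$$f_{++}=f_{--}=\sqrt2\,|r|\,v_n,\qquad f_{+-}=f_{-+}=\sqrt2\,(\mathrm{Re}\,r)\,v_n,\qquad f_{j\pm}=f_{\pm j}=b_jb_\mp v_n/\sqrt2\quad(j\ge1).$$

The entries $f_{\pm\pm}$ are real. The four corresponding values of $1/E$ add up to $2L(\gamma_{2n+1})$. These entries thus contribute exactly $\mathcal K(u)$ to $f^\top E^{-1}f$, and also to $\sum|f|^2\,\mathrm{Re}(1/E)$.

By Eq. (6), the squared moduli of the other entries at one site add up to at most $16|r|^2(\gamma/\omega)v_n^2$. For these entries $|E|\ge\max(1/\tau,\Delta/\sqrt2)$, by Eq. (15). Since $\sum v_n^2\le G^2\sum(2n+1)u_n^2$,

$$\sum_{\rm other}\frac{|f|^2}{|E|}\le32|r|^2G^2\frac\gamma\omega\sum_n\Big(\tau+\frac{2\sqrt2\,n}{\Delta}\Big)u_n^2\le32\,\varepsilon\,\mathcal N(u). \tag{17}$$

With $R=E^{-1}f$, the resolvent identity gives

$$\mathcal T=f^\top E^{-1}f-R^\top V_QR+(V_QR)^\top(E+V_Q)^{-1}(V_QR).$$

The middle term vanishes by parity. By Eqs. (16) and (17), the modulus of the last term is at most

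$$2\big\||E|^{-1/2}V_QR\big\|^2\le2C_1\varepsilon\sum|f|^2\,\mathrm{Re}(1/E)\le2C_1\varepsilon\,(\mathcal K+32\varepsilon\mathcal N).$$

Consequently $|\mathcal T-\mathcal K|\le C'\varepsilon(\mathcal K+\mathcal N)$ with an absolute constant $C'$, and

$$\big|\vartheta(0)-G^2/G_*^2\big|\le C'\varepsilon\,(1+G^2/G_*^2). \tag{18}$$

*Conclusion.* If $G^2>(1+C\varepsilon)G_*^2$, then $\vartheta(0)>1$. Hence $\vartheta(s)=1$ for some $s>0$, and $\Lambda_2=\Lambda\ge s>0$.

If $G^2<(1-C\varepsilon)G_*^2$, then $\vartheta(0)<1$ at this and at every smaller amplitude, so zero is never an eigenvalue in this range. The continuous function $\Lambda(G)$ is negative at $G=0$, and by Sec. III A it can vanish only if zero is an eigenvalue. It therefore stays negative, and so does $\Lambda_2$. This proves Eq. (13).

### C. Broad and sharp spectral lines

Let $\hat\gamma=(\gamma^2+\delta^2)^{1/2}$. The continued fraction interpolates between two elementary branches,

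$$G_1^2=\frac{\gamma}{2|r|^2L(\gamma+1/\tau)},\qquad G_2^2=\frac{\gamma+\hat\gamma}{2|r|^2\tau}. \tag{19}$$

For $\gamma\tau\ll1$ and small viscosity, the first branch is Eq. (1), because $2\pi P_\xi(2\omega)=G^2L(1/\tau)$. We show that

$$\tfrac14\min(G_1^2,G_2^2)\le G_*^2\le\min(G_1^2,6G_2^2) \tag{20}$$

for all values of the parameters, and that

$$\frac{G_*}{G_1}\to1\ \text{ if }\ \gamma\tau(1+|\delta|\tau)\to0,\qquad \frac{G_*}{\min(G_1,G_2)}\to1\ \text{ if }\ \hat\gamma\tau\to\infty,\ \ \frac{\hat\gamma}{\omega}\to0. \tag{21}$$

The upper bounds in Eq. (20) give the estimate of $\varepsilon_*$ in Eq. (14).

By homogeneity we may set $2|r|^2G^2=1$. Write $\theta=G^2/G_*^2$, $\theta_i=G^2/G_i^2$ and $\phi_n=k_n/\gamma_{2n}$, so that $\phi_0=\theta_1$. Unit trial vectors, and the inequality $(u_n+u_{n+1})^2\le2u_n^2+2u_{n+1}^2$, give

$$\sup_n\phi_n\le\theta\le4\sup_n\phi_n .$$

For $n\ge1$ and $\sigma=\gamma_{2n+1}$,

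$$\phi_n\le\frac{n+1}{2n}\,\tau(\sigma-\gamma)\frac{L(\sigma)}\sigma,\qquad\text{while}\qquad \max_{\sigma'\ge\gamma}\frac{\sigma'-\gamma}{\sigma'^2+\delta^2}=\frac1{2(\gamma+\hat\gamma)}, \tag{22}$$

the maximum being reached at $\sigma'=\gamma+\hat\gamma$. Hence $\phi_n\le\theta_2$ for $n\ge1$.

In the other direction, $\phi_n\ge(n+1)/(\gamma_{2n+1}^2+\delta^2)$. If $\hat\gamma\tau\ge1$, choosing $2n+1\le\hat\gamma\tau<2n+3$ gives $\phi_n\ge\theta_2/6$. If $\hat\gamma\tau<1$, then $\phi_0\ge\tau/(4\gamma)\ge\theta_2/2$. This proves Eq. (20).

For Eq. (21), we bound the first term of $\mathcal K$ with $(u_0+u_1)^2\le(1+\eta)u_0^2+(1+1/\eta)u_1^2$, where $\eta>0$ is arbitrary. Then

$$\theta_1\le\theta\le\max\Big\{(1+\eta)\theta_1,\ (1+1/\eta)\frac{k_0}{\gamma_2}+4\sup_{n\ge1}\phi_n\Big\}.$$

In the first limit, $k_0/\gamma_2\le\gamma\tau\theta_1$, and Eq. (22) gives $\phi_n=O(\tau^2/(1+|\delta|\tau))$ for $n\ge1$. Both are $o(\theta_1)$.

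In the second limit, $k_0/\gamma_2$ and each fixed $\phi_n$ with $n\ge1$ are $O(\hat\gamma^{-2})=o(\theta_2)$. For $n\ge n_0$, Eq. (22) gives $4\phi_n\le(1+1/n_0)[1+O(\hat\gamma/\omega)]\theta_2$. The matching bound $\theta\ge[1-o(1)]\theta_2$ follows by taking $u_n=1$ on an interval of length $(\hat\gamma\tau)^{1/2}$ around $n=\hat\gamma\tau/2$, and $u_n=0$ elsewhere.

These formulas show where Eq. (1) fails. Denote its prediction by $G_0$. For $\hat\gamma\ll\omega$ and $\Omega\tau\gg1$,

$$\frac{G_0^2}{G_2^2}\simeq\frac{\gamma(1+\delta^2\tau^2)}{\gamma+\hat\gamma}. \tag{23}$$

At exact resonance and $\gamma\tau\gg1$, the true critical intensity is twice that of Eq. (1). Off resonance, Eq. (1) predicts an intensity that grows like $\tau$, whereas the true one eventually decreases like $1/\tau$. For $\gamma\ll|\delta|\ll\omega$, the two branches cross at $\tau\simeq(\gamma|\delta|)^{-1/2}$, where the threshold has a local maximum.

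### D. Effect of additive noise

*Let $p\ge1$, and let $\zeta$ have moments of all orders bounded in time, with any correlation to $\xi$. Then $\zeta$ does not move the stability boundary of the $p$th moment.*

This is a simple consequence of convexity. Suppose $\Lambda_p<0$, so that $\Lambda_{p'}<0$ for some $p'>p$. The forced part of the solution is the integral over $t'$ of the propagator from $t'$ to $t$, applied to $(0,\zeta(t')e)$. By stationarity of $\xi$ and the Hölder and Minkowski inequalities, its $p$th moment is bounded in time.

Suppose instead that $\Lambda_p>0$. Then $\Lambda_p^x>0$ by Eq. (8). The response $x(t)$ is the difference between the forced displacements that start from the impulse and from rest. At least one of them therefore has a $p$th moment with a positive growth exponent.

### E. Moments of arbitrary order

We now drop all assumptions on the damping and the detuning. Let $\beta(a)$ be the largest Floquet exponent of Eq. (3) for $\xi=a\cos\Omega t$. This is the periodic problem of Kumar and Tuckerman [11].

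**Monochromatic limit.** *For every $p>0$, if $\tau\to\infty$ with $G^2\tau=D$ fixed, then*

$$\Lambda_p\to\Lambda_p^*(D)=\sup_{a\ge0}\Big[p\beta(a)-\frac{a^2}{4D}\Big]. \tag{24}$$

*The threshold $G_{c,p}=\inf\{G:\Lambda_p\ge0\}$ satisfies*

$$\lim_{\tau\to\infty}G_{c,p}^2\,\tau=\frac1{4p}\,\inf_{a:\,\beta(a)>0}\frac{a^2}{\beta(a)}. \tag{25}$$

The limit is finite whenever the periodic problem is unstable at some amplitude. The thresholds then tend to zero, rather than to the periodic threshold, and those of different moments do not merge. The proof is a form of Laplace's method.

*Upper bound.* Fix $D'>D$ and $\eta>0$, and put $\Lambda'=\Lambda_p^*(D')$. Let $M_f$ be the propagator for a given forcing $f$.

For $f=a\cos(\Omega t+\varphi)$, consider $t_0^{-1}\ln\|M_f(t_0)\|$ at the times $t_0=2^n\cdot2\pi/\Omega$. It is continuous in $(a,\varphi)$, and it decreases to $\beta(a)$ as $n$ grows. We use compactness for bounded $a$ and Eq. (4) for large $a$. This gives a single $t_0$ such that

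$$p\ln\|M_f(t_0)\|\le t_0(\Lambda'+\eta+a^2/4D')\qquad\text{for all }a,\varphi .$$

Let $\Pi$ be the orthogonal projection of $L^2(0,t_0)$ on $\cos\Omega t$ and $\sin\Omega t$. Then, for some $C_2$ and all $f\in L^2(0,t_0)$,

$$p\ln\|M_f(t_0)\|\le t_0(\Lambda'+2\eta)+\frac{\|f\|^2}{2D'}+C_2\|f-\Pi f\|^2. \tag{26}$$

For large $\|f\|$ this follows from Eq. (4). For bounded $\|f\|$ and small $\|f-\Pi f\|$, it follows from the Lipschitz dependence of $M_f$ on $f$. In the remaining case it holds once $C_2$ is large.

We multiply these bounds over consecutive blocks of length $t_0$, using Eq. (4) for an incomplete last block. The result is

$$\langle\|M(t)\|^p\rangle\le{\rm const}\cdot e^{t(\Lambda'+2\eta)}\big\langle e^{(\xi,\mathcal Q\xi)/2}\big\rangle,\qquad\mathcal Q=1/D'+2C_2(1-\Pi),$$

where $\Pi$ acts on each block. The covariance operator $\mathcal C$ of $\xi$ has norm at most $D[1+(\Omega\tau)^{-2}]$.

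If $\Pi g=0$, then $g=\ddot g_1+\Omega^2g_1$, where $g_1$ and $\dot g_1$ vanish at the ends of every block and $\|g_1\|\le(t_0/\Omega)\|g\|$. We apply the bound $P_\xi(\varpi)\le G^2/[\pi\tau(|\varpi|-\Omega)^2]$ to $\hat g=(\Omega^2-\varpi^2)\hat g_1$ for $|\varpi|\le2\Omega$, and directly to $\hat g$ elsewhere. This gives $(g,\mathcal Cg)=O(G^2/\tau)\|g\|^2$.

For large $\tau$, therefore, $\|\mathcal C^{1/2}\mathcal Q\mathcal C^{1/2}\|$ is less than a fixed number below one. It follows that

$$\ln\big\langle e^{(\xi,\mathcal Q\xi)/2}\big\rangle=-\tfrac12\mathrm{tr}\ln(1-\mathcal C^{1/2}\mathcal Q\mathcal C^{1/2})=O(\mathrm{tr}\,\mathcal C)=O(G^2t).$$

Since $G^2\to0$, we obtain $\limsup\Lambda_p\le\Lambda'+2\eta$, uniformly for $G^2\tau\le D$. Now let $\eta\to0$ and $D'\to D$. The latter limit is legitimate because Eq. (4) confines the supremum in Eq. (24) to bounded $a$.

*Lower bound.* Fix $a$ with $\beta(a)>-\infty$. The period map is compact. The state space thus splits into the finite dimensional subspace of the multipliers of largest modulus, and an invariant complement with smaller spectral radius.

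In adapted norms, consider the cone in which the first component dominates. Every map close enough to the period map preserves this cone and expands the first component at a rate of at least $\beta(a)-\eta$. Hence there is $\epsilon>0$ such that, at multiples of the period,

$$\sup_{t'\le t}|\xi(t')-a\cos\Omega t'|\le\epsilon\quad\text{implies}\quad\|M(t)\|\ge{\rm const}\cdot e^{(\beta(a)-\eta)t}.$$

We shift $Z$ by $z_0e^{i\Omega t'}$, with $z_0=a/(\sqrt2G)$. By the Cameron–Martin formula and Jensen's inequality, the probability of the event above is at least

$$e^{-z_0^2(1+t/2\tau)}\ \mathrm{Prob}\Big\{\sup_{t'\le t}|Z(t')|\le\frac{\epsilon}{\sqrt2G}\Big\}.$$

As a function of $t/\tau$, the law of $|Z|$ contains no parameter. The last probability is therefore at least ${\rm const}\cdot e^{-\kappa t/\tau}$. Here $\kappa$ is a Dirichlet eigenvalue of a disk, and it stays bounded when $G$ does. Thus

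$$\Lambda_p\ge p(\beta(a)-\eta)-\frac{a^2}{4G^2\tau}-\frac\kappa\tau, \tag{27}$$

which completes the proof of Eq. (24).

The function $\beta$ is upper semicontinuous and $\beta(0)<0$. So $\Lambda_p^*(D)$ is negative when $D$ is below the right side of Eq. (25), and positive when $D$ is above it. With the uniformity of the upper bound, this gives Eq. (25).

As a check, the usual approximation near the first tongue is $2\beta(a)=-\gamma+(|r|^2a^2-\delta^2)^{1/2}$. Inserting it in Eq. (25) with $p=2$ reproduces $G_2$.

In summary, a broad line destabilizes the interface through its spectral density at $2\omega$. A sharp line does so through long intervals in which its amplitude lies inside a Floquet tongue. Near the subharmonic resonance, Eq. (11) accounts for both mechanisms and for the passage from one to the other.

## IV. Application to microgravity conditions

We evaluate the leading order formulas for the water–air surface of Ref. [1], with $\nu=0.01\ {\rm cm^2/s}$, $\Gamma=75.5\ {\rm erg/cm^2}$ and $\rho=1\ {\rm g/cm^3}$. The mode that resonates with a line at 12 Hz has $\omega\simeq38\ {\rm s^{-1}}$, $q\simeq2.7\ {\rm cm^{-1}}$ and $\gamma\simeq4\nu q^2\simeq0.28\ {\rm s^{-1}}$.

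At $\delta=0$, and without the second term of $L$, Eq. (11) gives $G_*^2/G_0^2=1+\gamma\tau/2+O(\gamma^2\tau^2)$. For the values $\tau=0.1$–$0.2$ s quoted in Ref. [1], the correction is at most about 3%. This accounts for the success of Eq. (1) in that range. For two liquids, the same formulas apply with $\gamma$, $\omega$ and $r$ taken from the viscous dispersion relation.

The situation is different for a sharp line acting on a container whose modes have been detuned from it. Take the same mode with $|\delta|=5\ {\rm s^{-1}}$. The two branches cross near $\tau=0.8$ s. At $\tau=10$ s, Eq. (23) shows that Eq. (1) overestimates the tolerable intensity by a factor of about 130, and the root mean square acceleration by a factor of more than 11. For sharp lines, detuning raises the critical intensity only by the factor $(\gamma+\hat\gamma)/2\gamma$, in place of $1+\delta^2\tau^2$.

Several limitations should be kept in mind. We have not optimized the constants in Eq. (13), so these numbers are asymptotic estimates. Equation (14) gives no information when $\varepsilon_*$ is of order one, as happens for sharp lines far from $2\omega$; there we have only the limit (25). Finally, the sharp line branch depends on the Gaussian tails of the noise and concerns moments. It measures the risk of large intermittent bursts, and it need not coincide with the instability of a typical realization.

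## Appendix

We first derive Eqs. (5) and (6). Let $v=\omega_0|\lambda+S|^{-1}e$, which lies in the domain of $S$. The dispersion relation at $\lambda$ reads $\lambda+(v,(\bar\lambda+S)v)=0$. Its imaginary and real parts give $\|v\|=1$ and $(v,Sv)=\gamma$.

Put $\Theta(s)=(s-\lambda)(s-\bar\lambda)$ and $Y_v(s)=(v,(s+S)^{-1}v)$. The identity

$$\frac{\Theta(s)}{s+S}=s+\gamma-S+\frac{|\lambda+S|^2}{s+S}$$

gives $\Theta Y_v=s+\omega_0^2Y$. Let $\alpha_j>0$ be the eigenvalues of the compression of $S$ to the orthogonal complement of $v$. The Schur complement formula gives

$$\frac1{Y_v(s)}=s+\gamma-\sum_j\frac{w_j}{s+\alpha_j},\qquad w_j\ge0,\qquad\sum_jw_j<\infty .$$

Since $Y_v(0)>0$, we have $\sum w_j/\alpha_j<\gamma$. The transform of $\chi$ now becomes

$$\omega_0^2\hat\chi(s)=1-\frac{s}{\Theta Y_v}=\frac1{\Theta(s)}\Big[|\lambda|^2+\sum_j\frac{w_js}{s+\alpha_j}\Big].$$

Partial fractions yield Eq. (5), with $\lambda_j=-\alpha_j$ and

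$$r_j=-\frac{w_j\alpha_j}{\omega_0^2|\lambda+\alpha_j|^2},\qquad r=\frac{|\lambda|^2}{2i\omega\omega_0^2}\Big[1+\frac1{\bar\lambda}\sum_j\frac{w_j}{\lambda+\alpha_j}\Big].$$

We have both $|\lambda+\alpha_j|\ge\omega$ and $|\lambda+\alpha_j|\ge\alpha_j\omega/|\lambda|$. The last bracket thus differs from one by at most $\gamma/\omega\le1/2$, and $|r|\ge|\lambda|^2/(4\omega\omega_0^2)$. The same two inequalities give

$$\sum_{j\ge1}|r_j|\le\frac{\gamma|\lambda|^2}{\omega_0^2\omega^2},\qquad\sum_{j\ge1}\frac{|r_j|}{\alpha_j}\le\frac{\gamma|\lambda|}{\omega_0^2\omega^2}.$$

These bounds and the condition $\chi(0)=0$ prove Eq. (6).

We next derive Eq. (8). For $\zeta=0$, Eqs. (3) and (7) both have the form $\dot X=(A-\xi\,\mathsf b\mathsf c)X$. Here $\mathsf b$ is a vector, $\mathsf c$ is a bounded functional, $\|e^{tA}\|\le{\rm const}\cdot e^{-c_0t}$, and $x=\mathsf cM\mathsf b$. The first inequality in Eq. (8) is immediate.

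Gronwall's inequality bounds $\|M(t)\|$ by a constant times $\exp({\rm const}\int_0^t|\xi|)$. All moments of this quantity grow at most exponentially, because $\xi$ is Gaussian with a bounded covariance operator. By Hölder's inequality, $\Lambda_p$ and $\Lambda_p^x$ are convex in $p$.

Given $a>\max(\Lambda_p^x/p,-c_0)$, there is therefore a $p'>p$ such that $\int_0^\infty e^{-at}\langle|x|^{p'}\rangle^{1/p'}dt<\infty$. Two applications of Duhamel's formula give

$$M(t)=e^{tA}-\int_0^t e^{(t-t_1)A}\,\mathsf b\,\xi(t_1)\,\mathsf c\,e^{t_1A}dt_1+\int_0^t\!\!\int_0^{t_1}e^{(t-t_1)A}\,\mathsf b\,\xi(t_1)\,x(t_1,t_2)\,\xi(t_2)\,\mathsf c\,e^{t_2A}\,dt_2\,dt_1 .$$

Here $x(t_1,t_2)$ is the response to an impulse at $t_2$, and it has the same law as $x(t_1-t_2)$. The Hölder and Minkowski inequalities now give $\langle\|M(t)\|^p\rangle^{1/p}=O(e^{at})$, which is the second inequality in Eq. (8).
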